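\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Res}{Res}
\newcommand{\R}{\mathbb R}
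\newcommand{\M}{\mathsf M}
\newcommand{\N}{\mathsf N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}

\title{K-theoretic Schubert positivity for truncations of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berget and Fink conjectured that the \(K\)-class of a matroid in the Grassmannian expands in Schubert structure sheaves with alternating signs. We prove this for all Schubert coefficients of the truncation of an arbitrary matroid. In particular, every matroid satisfies the conjecture once a single free element is added. No realizability hypothesis is needed.

The result follows from a numerical Kodaira vanishing theorem for the degeneracy classes of any loopless matroid. We write each Euler characteristic as the square of a primitive class on a product of Bergman fans and apply the higher Hodge--Riemann relations. The main step is a local vanishing theorem for tropical cycles, which removes the base loci of certain non-nef divisors. As an application, we obtain inequalities between the Schur coefficients of a matroid and those of its deletions.
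\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let \(\M\) be a matroid of rank \(r\) on \(E=[n]\), with base polytope \(P(\M)\). Speyer \cite{Spe} and Fink--Speyer \cite{FS} attach to \(\M\) a class \(y(\M)\in K(\Gr(r,n))\). When \(\M\) is realized by a subspace \(L\), this is the class of the structure sheaf of the torus orbit closure of \(L\). Write
\[
y(\M)=\sum_\lambda a_\lambda(\M)\,[\mathcal O_{\Omega_\lambda}],
\]
where \(\lambda\) runs over the partitions in the \(r\times(n-r)\) rectangle and the Schubert variety \(\Omega_\lambda\) has dimension \(|\lambda|\). The following is the nonequivariant form of the positivity conjecture of Berget--Fink \cite[Section~9]{BF22}.

\begin{conjecture}\label{conj}
For every matroid \(\M\) and every \(\lambda\),
\[
(-1)^{\dim P(\M)-|\lambda|}\,a_\lambda(\M)\geq0 .
\]
\end{conjecture}

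For matroids realizable over \(\mathbb C\), this is a case of Brion's theorem \cite{Bri}, whose proof uses Kawamata--Viehweg vanishing.

For arbitrary matroids, two weakenings are known. The first keeps the Schubert basis but discards \(K\)-theory. Larson--Stapledon \cite{LS}, building on Larson--Partida \cite{LP}, proved the case \(|\lambda|=\dim P(\M)\), and Li \cite{Li} extended this to flag matroids. The second keeps \(K\)-theory but discards the Schubert basis. Wang \cite{Wan1}, extending \cite{BF24} with the help of \cite{EFL}, proved that the \(K\)-polynomial of a tuple of matroids has alternating coefficients in the \emph{monomial} basis. For \(r\) copies of \(\M\), that polynomial is \(\sum_\lambda a_\lambda(\M)G_{\lambda^c}\), where \(G_{\lambda^c}\) is the Grothendieck polynomial of the complementary partition. Wang \cite{Wan2} has also given a proof that Speyer's \(g\)-polynomial is nonnegative, a statement about hook shapes. None of these results determines the sign of \(a_\lambda(\M)\) for a general \(\lambda\).

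\subsection{Main results}

The \emph{truncation} \(\Tr\N\) of a matroid \(\N\) of positive rank is the matroid whose bases are the independent sets of \(\N\) of size \(\rk\N-1\). The free extension of \(\M\) is \(\Tr(\M\oplus\mathsf U_{1,1})\).

\begin{maintheorem}\label{thm:A}
Conjecture~\ref{conj} holds, for all \(\lambda\), whenever \(\M\) or its dual is the truncation of a matroid. In particular, it holds for the free extension and the free coextension of every matroid.
\end{maintheorem}

Thus every matroid is a single-element deletion, and also a single-element contraction, of a matroid that obeys Brion's sign rule in full. We do not prove Conjecture~\ref{conj} for all matroids, and we do not treat its equivariant form. Remark~\ref{rem:gap} identifies the factor that our argument does not control.

Theorem~\ref{thm:A} is a special case of a statement about arbitrary loopless matroids. For a partition \(\lambda\) with at most \(r\) parts, the Grothendieck polynomial is
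\[
G_\lambda(y_1,\ldots,y_r)
=\frac{\det\bigl(y_j^{\lambda_i+r-i}(1-y_j)^{i-1}\bigr)}{\prod_{i<j}(y_i-y_j)};
\]
see \cite{Yel}. Let \(X_E\) be the permutohedral variety, and let \(\cS_\M\in K(X_E)\) be the tautological class of \cite{BEST}. Define \(\cG_\lambda(\M)\in K(X_E)\) by substituting \(y_j=1-z_j^{-1}\) in \(G_\lambda\), where the \(z_j\) are the \(K\)-theoretic Chern roots of \(\cS_\M^\vee\).

On the Grassmannian, the same substitution gives the structure sheaf of a Schubert variety of codimension \(|\lambda|\). The twists of these classes by \(\det\cS\) form the basis dual to \(([\mathcal O_{\Omega_\lambda}])\) \cite[Section~8]{Buc}. By the comparison of Euler characteristics in \cite[Section~3.5]{Wan1},
\begin{equation}\label{eq:coefficient}
a_\lambda(\M)=\chi\bigl(X_E,\ \cG_\lambda(\M)\det\cS_\M\bigr).
\end{equation}

Recall that \(\M\) is a \emph{quotient} of \(\N\) if every flat of \(\M\) is a flat of \(\N\).

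\begin{maintheorem}\label{thm:B}
Let \(\M\) be a loopless matroid of rank \(r\) on \(E=[n]\), and suppose that \(\M\) is a quotient of a matroid \(\N\) of rank at least \(2\). For every partition \(\lambda\) with at most \(r\) parts,
\[
(-1)^{n-1-|\lambda|}\,\chi\bigl(X_E,\ \cG_\lambda(\M)\det\cS_{\Tr\N}\bigr)\geq0 .
\]
\end{maintheorem}

This is the sign that Kawamata--Viehweg vanishing predicts for the inverse of a nef and big line bundle on a degeneracy locus of dimension \(n-1-|\lambda|\).

The choice \(\N=\M\) gives inequalities among the Schur coefficients \(d_\mu(\M)=\int_{X_E}s_\mu(\cS_\M^\vee)\). The simplest of them strengthens the inequalities \(d_\mu(\M)\geq0\) of Larson--Stapledon by a lower bound in terms of deletions.

\begin{maincorollary}\label{cor:C}
Let \(\M\) be a loopless matroid of rank \(r\geq2\) on \([n]\), and let \(\lambda\) be a partition of \(n-2\) with at most \(r\) parts. Then
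\[
\sum_{i}(\lambda_i+1)\,d_{\lambda+e_i}(\M)\ \geq\sum_{e\text{ not a coloop}}d_\lambda(\M\setminus e).
\]
Here \(i\leq r\) runs over the rows to which a box can be added, and \(\lambda+e_i\) is the resulting partition.
\end{maincorollary}

\subsection{Networks and a prototype}

We describe the geometry behind the proof. This subsection is motivation only.

Suppose that \(\M\) and \(\N\) are realized by \(L\subseteq L'\) and that \(\lambda=(m)\). Consider the \(n\times(m+1)\) matrices, up to scaling, whose first column lies in a torus translate \(tL'\) and whose other columns lie on one line in \(tL\). We will rewrite the number in Theorem~\ref{thm:B} as an intersection number on the space of such data. It counts the matrices that satisfy some generic linear conditions, together with one condition on each row. The row conditions have base loci, where a row vanishes, so their classes \(\zeta-\hat t_e\) are not nef. On a blow-up they have nef moving parts \(h_e\). If no solution lies in a base locus, we may replace \(\zeta-\hat t_e\) by \(h_e\), and the count is nonnegative.

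For general \(\lambda\), the line becomes a complete flag. We replace each member of the flag by a tuple of lines, at the cost of a factor \(\Delta^2\), where \(\Delta\) is a product of Vandermonde determinants. Tropically, the resulting space parametrizes arc lengths in a layered directed graph, and \(h_e\) is the length of a longest path to \(e\). We call this structure a \emph{network}. Theorem~\ref{thm:vanishing} shows that a single factor of \(\Delta\) already kills the contribution of every base locus. It follows that \(\Delta\) is primitive, and the Hodge--Riemann relations give the sign.

\subsection{Comparison with the method of Larson--Stapledon}

The idea of treating a Vandermonde determinant as a primitive class on a multiprojective bundle is due to Larson--Stapledon \cite{LS}. Its role in passing from a reductive quotient to a torus quotient goes back to Ellingsrud--Str{\o}mme \cite{ES}. In \cite{LS}, all the other factors of the integrand are nef. In \(K\)-theory they are not, and the blow-up that repairs this creates new antisymmetric classes of low degree. Primitivity then no longer follows from a degree count. Theorem~\ref{thm:vanishing} is the new ingredient that supplies it.

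Our passage from \(K\)-theory to Chow theory uses the change of variables behind the exceptional isomorphisms of \cite[Section~10]{BEST}, applied to a coarser fan. Xie--Zhang--Zhong \cite{XZZ} observed that truncation removes an alternating sum from the formula for the \(g\)-polynomial. Proposition~\ref{prop:chow} uses the same cancellation.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects the facts we need about matroids, tropical cycles, and Hodge theory. Section~\ref{sec:chow} turns the Euler characteristic into an intersection number. Section~\ref{sec:networks} introduces networks and proves the vanishing theorem. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:positivity}, and Corollary~\ref{cor:C} in Section~\ref{sec:deletions}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Initial matroids and tropical linear spaces}

Let \(\M\) be a matroid on \(E\), and let \(t\in\R^E\). Put \(E_{\geq c}=\{f:t_f\geq c\}\), and define \(E_{>c}\) likewise. The bases of maximum \(t\)-weight are the bases of
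\[
\ini_t\M=\bigoplus_c\,(\M|E_{\geq c})/E_{>c}.
\]
For any such basis \(B\), and for a nonloop \(e\), set
\[
p_\M(z)=p_\M(z;t)=\prod_{b\in B}(z-t_b),
\qquad
\hat t_e=\hat t^{\,\M}_e=\max\{c:e\in\cl(E_{\geq c})\}\geq t_e .
\]
These are continuous in \(t\) and polynomial on each chamber of the braid arrangement.

We regard \(\M/e\) as a matroid on \(E\) in which \(e\) is a loop. The number of roots of \(p_\M\) that are at least \(c\) is \(\rk(E_{\geq c})\). Contracting \(e\) lowers this number exactly when \(c\leq\hat t_e\). Hence
\begin{equation}\label{eq:factor}
p_\M(z)=(z-\hat t_e)\,p_{\M/e}(z).
\end{equation}

We use the max-plus convention. Let \(\Trop(\M)\) be the set of \(u\in(\R\cup\{-\infty\})^E\) whose maximum on each circuit is \(-\infty\) or is attained at least twice. If \(\M\) is a quotient of \(\N\), then each circuit of \(\N\) is a union of circuits of \(\M\), so \(\Trop(\M)\subseteq\Trop(\N)\).

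\begin{lemma}\label{lem:local}
Let \(u\in\Trop(\M)\), \(t\in\R^E\), and \(z\in\R\) satisfy \(t_f+u_f\leq z\) for all \(f\). Let \(A\) be the set where equality holds. Let \(q\in\R^E\) satisfy \(u+\epsilon q\in\Trop(\M)\) for all small \(\epsilon>0\), and let \(q^A\) equal \(q\) on \(A\) and \(-\infty\) elsewhere.
\begin{enumerate}
\item For every nonloop \(e\), one has \(\hat t_e+u_e\leq z\).
\item One has \(q^A\in\Trop(\ini_t\M)\).
\item If \(e\) is a nonloop with \(\hat t_e+u_e<z\), then \(q^A\in\Trop(\ini_t(\M/e))\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume \(\hat t_e>t_e\). Then some circuit \(C\ni e\) has \(t_f\geq\hat t_e\) for all \(f\in C\setminus e\). One of these \(f\) has \(u_f\geq u_e\), so \(\hat t_e+u_e\leq t_f+u_f\leq z\).

For (2), let \(\bar C\) be a circuit of \(\ini_t\M\) that meets \(A\). Write \(\bar C=C\setminus E_{>c}\), where \(C\subseteq E_{\geq c}\) is a circuit of \(\M\). For \(f\in C\) we have \(u_f\leq z-t_f\leq z-c\), with equality throughout exactly when \(f\in\bar C\cap A\). The maximum of \(u+\epsilon q\) on \(C\) is attained twice, so the same holds for the maximum of \(q\) on \(\bar C\cap A\).

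For (3), note that \(e\notin A\). A circuit of \(\ini_t(\M/e)\) that meets \(A\) therefore has the form \(\bar C=(C\setminus e)\setminus E_{>c}\), where \(C\) is a circuit of \(\M\) with \(C\setminus e\subseteq E_{\geq c}\). If \(e\in C\), then \(\hat t_e\geq c\), and so \(u_e<z-c\). In either case the maximum of \(u\) on \(C\) is attained exactly on \(\bar C\cap A\), and we conclude as before.
\end{proof}

\subsection{Tropical cycles}

Let \(V\) be a real vector space with a lattice. A \emph{cycle} \(Z\) in \(V\) is a balanced weighted rational fan of pure dimension, up to refinement. Its support \(|Z|\) is the union of the maximal cones of nonzero weight. Piecewise linear and piecewise polynomial functions are always continuous and defined with respect to a rational fan.

We use the following standard facts \cite{AR,Fra,Rau}. The ring of piecewise polynomial functions acts on cycles. On a unimodular fan, this is the action of the Chow ring on Minkowski weights. The product \(\xi\cdot Z\) depends only on the restriction of \(\xi\) to \(|Z|\), and linear functions act by zero. The action is local: for \(v\in V\) and homogeneous \(\xi\),
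\begin{equation}\label{eq:locality}
(\xi\cdot Z)_v=\xi_v\cdot Z_v .
\end{equation}
Here \(Z_v\) is the star of \(Z\) at \(v\). It is supported on the \(w\) with \(v+\epsilon w\in|Z|\) for small \(\epsilon>0\), so it is nonzero exactly when \(v\in|Z|\). The \emph{germ} \(\xi_v\) is the part of degree \(\deg\xi\) of the function \(w\mapsto\xi(v+w)\) near \(w=0\).

\begin{lemma}\label{lem:support}
Let \(U\subseteq V\) be open, and let \(\phi_1,\ldots,\phi_m\) be piecewise linear. If the function \(\phi_1\cdots\phi_m\) vanishes on \(U\cap|Z|\), then \(U\cap|\phi_1\cdots\phi_m\cdot Z|=\varnothing\).
\end{lemma}

\begin{proof}
By \eqref{eq:locality}, \(|\phi\cdot Z|\) lies in the closure of \(|Z|\cap\{\phi\neq0\}\). The sets \(\{\phi_i\neq0\}\) are open. By induction, \(|\phi_1\cdots\phi_m\cdot Z|\) therefore lies in the closure of \(|Z|\cap\{\phi_1\cdots\phi_m\neq0\}\).
\end{proof}

The next lemma is a projective bundle relation; compare \cite{LP}.

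\begin{lemma}\label{lem:relation}
For \(e\in E\), let \(t_e\) be piecewise linear on \(V\), and let \(u_e\) be a rational linear function or the constant \(-\infty\). Assume that some \(u_e\) is finite and that \(u(v)\in\Trop(\M)\) for all \(v\in|Z|\). Then \(x=\max_e(t_e+u_e)\) satisfies \(p_\M(x;t)\cdot Z=0\).
\end{lemma}

\begin{proof}
We may assume \(Z\neq0\). Choose \(e\) with \(u_e\) finite. Then \(e\) is a nonloop, so the case \(\rk\M=0\) is vacuous. We induct on the rank.

Put \(\phi=x-\hat t_e-u_e\). By \eqref{eq:factor}, \(p_\M(x)\cdot Z=\phi\,p_{\M/e}(x)\cdot Z\). Let \(v\in|Z|\) satisfy \(\phi(v)\neq0\), and let \(A\) be the set of indices attaining the maximum \(x(v)\). By Lemma~\ref{lem:local}(1) and (3), \(u^A\) maps \(|Z_v|\) into \(\Trop(\M')\), where \(\M'=\ini_{t(v)}(\M/e)\). The germ of \(p_{\M/e}(x;t)\) at \(v\) is \(p_{\M'}(x_v;t_v)\), and \(x_v=\max_{f\in A}((t_f)_v+u_f)\). By induction, \(v\notin|p_{\M/e}(x)\cdot Z|\). Now apply Lemma~\ref{lem:support}.
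\end{proof}

For loopless \(\M\), let \(\mathcal B_\M\) be the set of finite points of \(\Trop(\M)\) with first coordinate zero, with all weights equal to one. Up to sign, this is the Bergman fan. It has dimension \(\rk\M-1\), and \(\deg((\max_eu_e)^{\rk\M-1}\cdot\mathcal B_\M)=1\) \cite{AHK}. For a rational function of \(z\), let \(\Res\) denote the coefficient of \(z^{-1}\) in its expansion at infinity.

\begin{lemma}\label{lem:integration}
Let \(\M\) be loopless, let the \(t_e\) be piecewise linear on \(V\), and put \(x=\max_e(t_e+u_e)\) on \(Z\times\mathcal B_\M\). If \(f(z)\) is a polynomial whose coefficients are piecewise polynomial on \(V\), then
\[
\deg\bigl(f(x)\cdot(Z\times\mathcal B_\M)\bigr)=\deg\bigl(\Res(f/p_\M)\cdot Z\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:relation} and linearity, we may take \(f=\xi z^j\) with \(j<\rk\M\) and \(\deg\xi+j=\dim Z+\rk\M-1\). If \(j<\rk\M-1\), both sides vanish. Otherwise \(\xi\cdot Z\) is a multiple of the origin, over which \(x=\max_eu_e\). Both sides then equal \(\deg(\xi\cdot Z)\).
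\end{proof}

\subsection{Hodge--Riemann relations}

The \emph{K\"ahler package} for a graded real algebra \(A\), with respect to an open convex cone in \(A^1\), consists of Poincar\'e duality, hard Lefschetz, and the Hodge--Riemann relations. A class in the closure of the cone is \emph{nef}. We use three known results.
\begin{enumerate}
\item[(K1)] Let \(\Sigma\) be a subfan of a projective unimodular fan, and suppose that its support is a product of Bergman fans. Then the Chow ring \(A(\Sigma)\) has the K\"ahler package with respect to its ample cone \cite{AHK}, \cite[Theorem~1.6 and Section~5]{ADH}. Convex functions that are linear on the cones of the ambient fan define nef classes.
\item[(K2)] If \(A\) has the K\"ahler package and \(\Omega\neq0\) is a product of nef classes, then so does \(A/\operatorname{ann}(\Omega)\), with the image cone and the degree map \(\deg(\Omega\,\cdot\,)\). This is the descent lemma \cite{CKS,KK}.
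\item[(K3)] Let \(A\) have the K\"ahler package, and let \(B\) be a subalgebra generated by nef classes. Let \(H\) be an indecomposable graded \(B\)-module summand of \(A\), shifted to begin in degree zero. Then \(H\) has a \(B\)-invariant symmetric Poincar\'e pairing that satisfies hard Lefschetz and the Hodge--Riemann relations for every class in the interior of the nef cone of \(B^1\). This is the decomposition theorem of Amini--Huh--Larson \cite{AHL}.
\end{enumerate}

\begin{lemma}\label{lem:sign}
Let \(A\) have the K\"ahler package, with \(A^0=\R\). Let \(y_1,\ldots,y_m\) be nef, and put \(\ell=\sum y_i\). Let \(\Delta\) be a homogeneous polynomial of degree \(D\) in the \(y_i\), and let \(\Omega\) be a product of nef classes such that \(\Delta^2\Omega\) has top degree. If \(\ell\Delta\Omega=0\), then \((-1)^D\deg(\Delta^2\Omega)\geq0\).
\end{lemma}

\begin{proof}
We may assume that \(\deg(\Delta^2\Omega)\neq0\) and \(D>0\). By (K2), we may also assume \(\Omega=1\). Let \(B\) be generated by the \(y_i\). Then \(\ell\) lies in the interior of the nef cone of \(B^1\).

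Decompose \(A\) into indecomposable graded \(B\)-modules, and let \(H\) be the summand containing \(A^0\). It contains \(B\), and hence \(A^{2D}=\R\Delta^2\). Let \(Q\) be its pairing from (K3). On \(H^{2D}\) we have \(Q(1,\,\cdot\,)=\kappa\deg\) for some \(\kappa\in\R\). Since \(Q(1,\ell^{2D})>0\) and \(\deg(\ell^{2D})\geq0\), we get \(\kappa>0\). The class \(\Delta\in H^D\) is primitive, so
\[
(-1)^D\kappa\deg(\Delta^2)=(-1)^DQ(\Delta,\Delta)>0.\qedhere
\]
\end{proof}

\section{Euler characteristics as intersection numbers}\label{sec:chow}

We identify the Chow ring of \(X_E\) with the ring of functions on \(\R^E\) that are piecewise polynomial for the braid arrangement, modulo linear functions. The permutation \(\pi\) corresponds to the chamber \(t_{\pi(1)}\geq\cdots\geq t_{\pi(n)}\). At the corresponding fixed point, \(\cS_\M^\vee\) has weights \(T_b\), where \(b\) runs over the greedy basis of \(\M\) for the order \(\pi\). The localization formulas \cite[Section~10]{BEST} read
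\begin{equation}\label{eq:localization}
\chi(X_E,\xi)=\sum_\pi\frac{\xi_\pi}{\prod_{i<n}(1-T_{\pi(i+1)}/T_{\pi(i)})}\bigg|_{T=1},
\qquad
\int_{X_E}\phi=\sum_\pi\frac{\phi_\pi}{\prod_{i<n}(t_{\pi(i)}-t_{\pi(i+1)})}\bigg|_{t=0}.
\end{equation}

Consider the symmetric power series
\[
J_\lambda(x_1,\ldots,x_r)=\frac{\det\bigl(x_j^{\lambda_i+r-i}(1-x_j)^{-\lambda_i}\bigr)}{\prod_{i<j}(x_i-x_j)},
\]
a weak Grothendieck function; see \cite{Yel}. If \(y_j=-x_j/(1-x_j)\), then \(1-y_j=(1-x_j)^{-1}\) and \(y_i-y_j=-(x_i-x_j)/((1-x_i)(1-x_j))\). Therefore
\begin{equation}\label{eq:GJ}
G_\lambda(y)=(-1)^{|\lambda|}J_\lambda(x).
\end{equation}
Write \(J_\lambda(\M)\) for the value of \(J_\lambda\) at the roots of \(p_\M(z;t)\).

\begin{proposition}\label{prop:chow}
Under the hypotheses of Theorem~\ref{thm:B},
\[
(-1)^{n-1-|\lambda|}\chi\bigl(X_E,\cG_\lambda(\M)\det\cS_{\Tr\N}\bigr)=\int_{X_E}\Phi,
\qquad
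\Phi=J_\lambda(\M)\,\frac{\prod_{e\in E}(1-\hat t^{\,\N}_e)}{p_\N(1)} .
\]
\end{proposition}

\begin{proof}
The matroid \(\N\) is loopless because \(\M\) is. Let \(\nu=\rk\N\). For an ordered basis \(\mathbf b=(b_1,\ldots,b_\nu)\) of \(\N\), put \(F_i=\cl_\N(b_1,\ldots,b_i)\). Define a tree on \(E\), rooted at \(b_1\), by the parent map
\[
\pa(b_i)=b_{i-1},\qquad \pa(e)=b_i\quad\text{for }e\in F_i\setminus(F_{i-1}\cup b_i).
\]
The greedy algorithm for \(\N\) selects \(b_1,\ldots,b_\nu\), in this order, exactly when \(\pi\) lists every parent before its children. For such \(\pi\), the greedy basis of \(\Tr\N\) is \(\{b_1,\ldots,b_{\nu-1}\}\), and that of \(\M\) is \(\{b_i:\rk_\M F_i>\rk_\M F_{i-1}\}\). Moreover, \(\hat t^{\,\N}_e=t_{b_i}\) for \(e\in F_i\setminus F_{i-1}\). Thus the restrictions of both integrands at \(\pi\) depend only on \(\mathbf b\).

The chambers of these permutations subdivide the unimodular cone \(\{t_{\pa(e)}\geq t_e\}\). By Brion's formula for a cone, their weights in \eqref{eq:localization} add up to
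\begin{equation}\label{eq:tree}
\prod_{e\neq b_1}\frac1{1-T_e/T_{\pa(e)}}
\qquad\text{and}\qquad
\prod_{e\neq b_1}\frac1{t_{\pa(e)}-t_e},
\end{equation}
respectively. Substitute \(T_e=1-t_e\). The first product becomes the second one multiplied by
\[
(-1)^{n-1}\prod_{e\neq b_1}(1-t_{\pa(e)})
=(-1)^{n-1}\prod_{i<\nu}(1-t_{b_i})\cdot\frac{\prod_{e\in E}(1-\hat t^{\,\N}_e)}{p_\N(1)} .
\]
The factor \(\prod_{i<\nu}(1-t_{b_i})\) cancels against \(\det\cS_{\Tr\N}\). By \eqref{eq:GJ}, \(\cG_\lambda(\M)\) becomes \((-1)^{|\lambda|}J_\lambda(\M)\). Now sum over \(\mathbf b\) and evaluate at \(t=0\).
\end{proof}

\begin{remark}\label{rem:gap}
For an arbitrary connected matroid \(\M\), the same computation with \(\N=\M\) expresses \((-1)^{n-1-|\lambda|}a_\lambda(\M)\) as the integral of \(\Phi/(1-t_{b_r})\). Our method does not handle this additional denominator.
\end{remark}

\section{A vanishing theorem for networks}\label{sec:networks}

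\subsection{Networks}

Fix \(r\geq1\) and integers \(m_1,\ldots,m_r\geq0\). Put \(l_i=m_i+1\) for \(i<r\), and \(l_r=m_r\).

Given disjoint finite sets \(K_1,\ldots,K_r\) of \emph{nodes} and a set \(K_{r+1}=E\), we form a directed graph with an additional \emph{root} \(o\). It has
\begin{itemize}
\item one arc \(a\to b\) for each \(a\in K_i\) and \(b\in K_{i+1}\), where \(1\leq i\leq r\);
\item \(m_i\) parallel arcs \(o\to a\) for each \(a\in K_i\), where \(1\leq i\leq r\);
\item one arc \(o\to e\) for each \(e\in E\).
\end{itemize}

\begin{definition}\label{def:network}
Let \(Z\) be a nonzero cycle in \(V\), and let \(\M,\N\) be any two matroids on \(E\). A \emph{network} for \((\M,\N)\) on \(Z\) consists of such a graph, rational linear functions \(t_e\) on \(V\) for \(e\in E\), and a \emph{length} for each arc. Each length is a rational linear function on \(V\) or the constant \(-\infty\). Write \(u_{a,e}\) for the length of \(a\to e\). We require the following.
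\begin{enumerate}
\item[(N1)] The root and every node have an outgoing arc of finite length.
\item[(N2)] On \(|Z|\), we have \(u_o\in\Trop(\N)\), and \(u_a\in\Trop(\M)\cap\Trop(\N)\) for all \(a\in K_r\).
\item[(N3)] \(|K_{i+1}|\leq|K_i|+1\) for \(i<r\), and \(\rk\M\leq|K_r|\).
\end{enumerate}
\end{definition}

Define convex piecewise linear functions by
\[
x_e=t_e\quad(e\in E),\qquad x_a=\max_{a\to b}\bigl(\len(a\to b)+x_b\bigr),\qquad \zeta=x_o .
\]
Let \(h_e\) be the maximum length of a directed path from \(o\) to \(e\). Let \(R\subseteq E\) be the set of \emph{reachable} elements, those for which \(h_e\) is finite. By (N1), \(R\) is nonempty, and by (N2) it contains no loop of \(\N\). In particular, \(\rk\N\geq1\). Applying Lemma~\ref{lem:local}(1) to the last arc of a path gives
\begin{equation}\label{eq:gap}
t_e+h_e\leq\hat t^{\,\N}_e+h_e\leq\zeta\quad\text{on }|Z|
\end{equation}
for every nonloop \(e\) of \(\N\).

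Fix an order on the nodes. For a set \(I\) of nodes, let \(\Delta(I)\) be the Vandermonde product of the \(x_a\) with \(a\in I\). Set
\[
\Delta=\prod_{i=1}^r\Delta(K_i),\qquad
\gamma=\Delta\prod_{i=1}^r\prod_{a\in K_i}x_a^{l_i},\qquad
h_S=\prod_{e\in S}h_e\quad(S\subseteq R).
\]

\begin{theorem}\label{thm:vanishing}
Consider a network for \((\M,\N)\) on \(Z\). Let \(\nu=\rk\N\), and let \(c\geq0\).
\begin{enumerate}
\item If \(c\geq\nu-1\), then \(\gamma\,\zeta^c\,h_R\cdot Z=0\).
\item If \(c\geq\nu-2\) and \(R=E\), then
\[
\gamma\,\zeta^c\,h_E\cdot Z=\gamma\,\zeta^c\prod_{e\in E}(\zeta-\hat t^{\,\N}_e)\cdot Z .
\]
\end{enumerate}
\end{theorem}

\subsection{A degree bound}

Put a matroid \(\M_a\) on the set of arcs leaving \(a\), as follows. It is free if \(a\in K_i\) with \(i<r\). It is \(\M\) if \(a\in K_r\). For the root, it is the direct sum of \(\N\) and the free matroid on the arcs to nodes. By Lemma~\ref{lem:relation},
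\begin{equation}\label{eq:relations}
p_a(x_a)\cdot Z=0,
\qquad
p_a(z)=
\begin{cases}
\prod_{b\in K_{i+1}}(z-x_b),&a\in K_i,\ i<r,\\
p_\M(z),&a\in K_r,\\
p_\N(z)\prod_{i=1}^r\prod_{b\in K_i}(z-x_b)^{m_i},&a=o.
\end{cases}
\end{equation}

A \emph{base function} is a function of \((t_e)_{e\in E}\) that is piecewise polynomial for the braid arrangement. A homogeneous base function of degree at least \(|E|\) acts by zero, since \(\dim X_E=|E|-1\).

\begin{lemma}\label{lem:degree}
Let \(f\) be a polynomial in \(\zeta\) and the node variables \(x_a\), with base functions as coefficients. Suppose that \(f\) is symmetric in the variables of each of \(K_1,\ldots,K_r\), and homogeneous of total degree at least \(|E|+\rk\N-1\). Then \(\gamma f\cdot Z=0\).
\end{lemma}

\begin{proof}
Put \(k_i=|K_i|\) for \(i\leq r\), and \(k_{r+1}=\rk\M\). Reduce \(\gamma f\) using \eqref{eq:relations}, first in \(\zeta\) and then in the variables of \(K_1,\ldots,K_r\), in this order. Each relation has coefficients that are symmetric in each of the remaining sets of variables. Thus each stage preserves antisymmetry in every \(K_i\).

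An antisymmetric polynomial in \(k_i\) variables, of degree less than \(k_{i+1}\) in each, vanishes if \(k_i>k_{i+1}\). Otherwise it is the Vandermonde product times a polynomial of degree at most \(k_i(k_{i+1}-k_i)\). The reduction of \(\gamma f\) is therefore \(\Delta\) times a polynomial whose degree in \(\zeta\) and the node variables is at most
\[
\Bigl(\rk\N+\sum_im_ik_i-1\Bigr)+\sum_ik_i(k_{i+1}-k_i)\leq\rk\N-1+\sum_il_ik_i,
\]
by (N3). The total degree of this polynomial is \(\deg f+\sum_il_ik_i\). So all its coefficients are base functions of degree at least \(|E|\).
\end{proof}

\subsection{Vanishing along the base loci}

An arc \(a\to b\) is \emph{tight} at \(v\in|Z|\) if it attains the maximum defining \(x_a(v)\). Set
\[
R(v)=\{e\in E:\ t_e+h_e=\zeta\text{ at }v\}.
\]
This is the set of elements reached from \(o\) by paths of tight arcs.

The \emph{localization} of the network at \(v\) is obtained by replacing \(Z\) with \(Z_v\) and giving length \(-\infty\) to every arc that is not tight at \(v\). It satisfies (N1), and its reachable set is \(R(v)\). Its functions \(x_a\), \(\zeta\), and \(h_e\) for \(e\in R(v)\) are the germs of the original ones. Lemma~\ref{lem:local}, applied with \(z=x_a(v)\), supplies matroids for which it satisfies (N2).

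\begin{proposition}\label{prop:key}
Assume Theorem~\ref{thm:vanishing}(1) for all networks whose second matroid has rank \(\nu-1\). Consider a network with \(\rk\N=\nu\), and let \(c\geq\max(0,\nu-2)\). Let \(v\in|Z|\), and suppose that \(\hat t^{\,\N}_e+h_e<\zeta\) at \(v\) for some nonloop \(e\) of \(\N\). If \(R(v)\subseteq S\subseteq R\), then
\[
v\notin|\gamma\,\zeta^c\,h_S\cdot Z| .
\]
\end{proposition}

\begin{proof}
Call a node \emph{active} if it is reached from \(o\) by a path of arcs that are tight at \(v\). The hypothesis gives
\begin{equation}\label{eq:strict}
\hat t^{\,\N}_e+u_{a,e}<x_a\quad\text{at }v
\end{equation}
for \(a=o\) and for every active \(a\in K_r\).

\smallskip
\emph{Case 1: \(e\) is a loop of \(\M\), or \(\hat t^{\,\M}_e>\hat t^{\,\N}_e\) at \(v\).}
Then \eqref{eq:strict} holds for every \(a\in K_r\), either because \(u_{a,e}=-\infty\) or by Lemma~\ref{lem:local}(1) for \(\M\). By Lemma~\ref{lem:local}(2) and (3), the localization at \(v\) is a network for \((\ini_{t(v)}\M,\ \ini_{t(v)}(\N/e))\). Its second matroid has rank \(\nu-1\). The assumption and \eqref{eq:locality} give the conclusion.

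\smallskip
\emph{Case 2: \(e\) is a nonloop of \(\M\), and \(\hat t^{\,\M}_e\leq\hat t^{\,\N}_e\) at \(v\).}
We will expand \(\Delta\) so that each term is supported where the network can be shrunk. Put \(\theta=\max(\hat t^{\,\M}_e,\hat t^{\,\N}_e)\), and define \emph{slacks}
\begin{align*}
\delta(a,e)&=x_a-u_{a,e}-\theta &&(a\in K_r),\\
\delta(a,b)&=x_a-\len(a\to b)-x_b &&(a\in K_i,\ b\in K_{i+1},\ i<r).
\end{align*}
Each slack is piecewise linear or identically \(+\infty\), and is nonnegative on \(|Z|\).

Let \(I_i\) be the set of inactive nodes in \(K_i\), and put \(I_{r+1}=\{e\}\). At \(v\) we have
\begin{equation}\label{eq:slack}
\delta(a,b)>0\qquad\text{for }a\in K_i\setminus I_i,\ b\in I_{i+1}.
\end{equation}
For \(i=r\) this is \eqref{eq:strict}. For \(i<r\) it holds because \(b\) is inactive. Choose an open neighborhood \(U\) of \(v\) on which \eqref{eq:slack} holds, \eqref{eq:strict} holds for \(a=o\), and no new arc becomes tight.

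For any nonempty set \(I\) of nodes and any \(z\),
\begin{equation}\label{eq:laplace}
\Delta(I)=\sum_{a'\in I}\pm\,\Delta(I\setminus a')\prod_{a\in I\setminus a'}(x_a-z).
\end{equation}
This is the expansion of the Vandermonde determinant of the \(x_a-z\) along its row of ones. Let \(j\geq1\) be the smallest index for which \(I_j,\ldots,I_{r+1}\) are all nonempty. Apply \eqref{eq:laplace} to the factor \(\Delta(I_i)\) of \(\Delta(K_i)\), for \(i=r,r-1,\ldots,j\), and call the omitted node \(a_i\). Use \(z=\theta\) when \(i=r\), and \(z=x_{a_{i+1}}\) when \(i<r\). Put \(a_{r+1}=e\).

The product \(\Delta(I_i\setminus a_i)\,\Delta(K_i)/\Delta(I_i)\) is divisible by \(\Delta(K_i\setminus a_i)\). Also, \(x_a-z\) differs from \(\delta(a,a_{i+1})\) by a linear function whenever this slack is finite. So, modulo linear functions, \(\gamma\) is a sum over the sequences \((a_j,\ldots,a_r)\) of multiples of \(\gamma'\Pi\), where:
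\begin{itemize}
\item \(\gamma'\) is defined like \(\gamma\), using \(K_i'=K_i\setminus a_i\) for \(j\leq i\leq r\) and \(K'_i=K_i\) for \(i<j\);
\item \(\Pi\) is the product of the finite slacks \(\delta(a,a_{i+1})\) with \(j\leq i\leq r\) and \(a\in I_i\setminus a_i\).
\end{itemize}
Fix one sequence. By Lemma~\ref{lem:support}, it suffices to show that no \(v'\in U\cap|Z|\) with \(\Pi(v')\neq0\) lies in \(|\gamma'\zeta^ch_S\cdot Z|\).

At such a point, \(\delta(a,a_{i+1})>0\) for all \(a\in K_i'\) and all \(i\) with \(\max(1,j-1)\leq i\leq r\). For active \(a\), this is \eqref{eq:slack}. For inactive \(a\), we have \(i\geq j\) by the choice of \(j\), and it follows from \(\Pi(v')\neq0\). Moreover, no arc from \(o\) to a removed node is tight, because the removed nodes are inactive. Hence no tight arc at \(v'\) leads from the root or a remaining node to a removed node.

Localize at \(v'\) and delete \(a_j,\ldots,a_r\). By the previous paragraph, the deletion preserves (N1), the reachable set \(R(v')\), and the functions \(\zeta\), \(h_f\) for \(f\in R(v')\), and \(x_a\) for the remaining nodes. We claim that the result is a network for
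\[
\bigl(\ini_{t(v')}(\M/e),\ \ini_{t(v')}(\N/e)\bigr).
\]
Condition (N2) follows from Lemma~\ref{lem:local}(3), using \(\delta(a,e)>0\) for \(a\in K_r'\) and \eqref{eq:strict} for the root. Condition (N3) holds because \(\rk\M\) and the sizes of \(K_j,\ldots,K_r\) have all dropped by one, while the other sizes are unchanged.

The second matroid has rank \(\nu-1\), and \(R(v')\subseteq R(v)\subseteq S\). The assumption and \eqref{eq:locality} now give \(v'\notin|\gamma'\zeta^ch_S\cdot Z|\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
We induct on \(\nu\). There are no networks with \(\nu=0\), so we may assume that Proposition~\ref{prop:key} applies.

For (2), put \(\eta_e=\zeta-\hat t^{\,\N}_e-h_e\). Then
\[
\prod_{e\in E}(\zeta-\hat t^{\,\N}_e)=\sum_{S\subseteq E}h_S\prod_{e\notin S}\eta_e .
\]
Let \(S\neq E\), and let \(v\in|Z|\) satisfy \(\eta_e(v)\neq0\) for all \(e\notin S\). By \eqref{eq:gap}, these values are positive and \(R(v)\subseteq S\). Proposition~\ref{prop:key} gives \(v\notin|\gamma\zeta^ch_S\cdot Z|\). By Lemma~\ref{lem:support}, the term indexed by \(S\) annihilates \(\gamma\zeta^c\cdot Z\). This proves (2).

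For (1), suppose first that some nonloop of \(\N\) is not reachable. Proposition~\ref{prop:key} then applies with \(v=0\) and \(S=R\), and a cycle whose support misses the origin is zero. Otherwise \(E\setminus R\) consists of loops of \(\N\). Deleting these elements from both matroids preserves (N1)--(N3) and \(\nu\), so we may assume \(R=E\). Now apply (2), followed by Lemma~\ref{lem:degree} with \(f=\zeta^c\prod_e(\zeta-\hat t^{\,\N}_e)\).
\end{proof}

\section{Positivity for truncations}\label{sec:positivity}

Let \(\M\), \(\N\), and \(\lambda\) be as in Theorem~\ref{thm:B}, and put \(\nu=\rk\N\). Take
\[
|K_i|=i,\qquad m_i=\lambda_i-\lambda_{i+1}\qquad(1\leq i\leq r),
\]
where \(\lambda_{r+1}=0\). With the matroids \(\M_a\) of the preceding section, set
\[
Z=\{t\in\R^E:t_1=0\}\times\prod_a\mathcal B_{\M_a},
\]
where \(a\) runs over the root and the nodes. Use the coordinates on \(\mathcal B_{\M_a}\) as the lengths of the arcs leaving \(a\). Since \(\Trop(\M)\subseteq\Trop(\N)\), this is a network for \((\M,\N)\), and \(R=E\). Put
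\[
\Omega=\zeta^{\nu-2}\,h_E\prod_{i=1}^r\prod_{a\in K_i}x_a^{l_i},
\qquad
D=\deg\Delta=\sum_{i=1}^r\binom i2 .
\]
Every factor of \(\Omega\) is convex. Since \(\sum_iim_i=|\lambda|\), we have
\[
\dim Z=(n-1)+(\nu+|\lambda|-1)+\sum_{i<r}i^2+r(r-1)=\deg\Omega+2D .
\]
Theorem~\ref{thm:vanishing}(2) says that
\begin{equation}\label{eq:moving}
\Delta\Omega\cdot Z=\gamma\,\zeta^{\nu-2}\prod_{e\in E}(\zeta-\hat t^{\,\N}_e)\cdot Z .
\end{equation}

\begin{proposition}\label{prop:square}
With \(\Phi\) as in Proposition~\ref{prop:chow},
\[
\deg(\Delta^2\Omega\cdot Z)=(-1)^D\Bigl(\prod_{i=1}^ri!\Bigr)\int_{X_E}\Phi .
\]
\end{proposition}

\begin{proof}
Multiply \eqref{eq:moving} by \(\Delta\). We use Lemma~\ref{lem:integration} to integrate over the factor of the root, and then over those of \(K_1,\ldots,K_r\). When a power series is integrated, only its component of top degree contributes.

The polynomial \(p_o\) has degree \(\nu+|\lambda|\). Hence \(\Res\bigl(z^{\nu-2}\prod_e(z-\hat t^{\,\N}_e)/p_o(z)\bigr)\) is the component of degree \(n-1-|\lambda|\) of \(\prod_e(1-\hat t^{\,\N}_e)/p_o(1)\). After the first step, the integrand is therefore
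\[
\frac{\prod_e(1-\hat t^{\,\N}_e)}{p_\N(1)}\ \prod_{i=1}^r\Bigl(\Delta(K_i)^2\prod_{a\in K_i}f_i(x_a)\Bigr),
\qquad f_i(z)=\frac{z^{l_i}}{(1-z)^{m_i}} .
\]

If \(p=\prod_{j=1}^k(z-y_j)\), then \(\Res(f/p)=\sum_jf(y_j)/p'(y_j)\), as an identity in the indeterminates \(y_j\). Apply this to each of the \(i\) variables of \(K_i\), where \(p\) is their common polynomial \(p_a\). For symmetric \(F\), the integration sends \(\Delta(K_i)^2F\) to
\[
(-1)^{\binom i2}\,i!\sum_{\substack{I\subseteq[k]\\|I|=i}}\frac{F(y_I)}{\prod_{j\in I,\ j'\notin I}(y_j-y_{j'})},
\]
which is symmetric in the \(y_j\).

Now let \(y_1,\ldots,y_r\) be the roots of \(p_\M\). Iterating gives a sum over the complete chains of subsets of \([r]\), that is, over permutations \(w\). Apart from the constant \((-1)^D\prod_ii!\), the sum is
\[
\sum_{w\in S_r}\frac{\prod_{j}\prod_{i\geq j}f_i(y_{w(j)})}{\prod_{j<j'}(y_{w(j)}-y_{w(j')})} .
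\]
Since \(\prod_{i\geq j}f_i(z)=z^{\lambda_j+r-j}(1-z)^{-\lambda_j}\), this equals \(J_\lambda(\M)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose a projective unimodular fan in the ambient space such that \(|Z|\) is the support of a subfan \(\Sigma\), and all the piecewise linear functions above are linear on its cones. A linear space is the Bergman fan of a free matroid, so \(A(\Sigma)\) has the K\"ahler package by (K1). The classes \(\zeta\), \(x_a\), and \(h_e\) are nef.

Let \(\ell=\zeta+\sum_ax_a\), summed over the nodes. The polynomial \(\ell\,\zeta^{\nu-2}\prod_e(\zeta-\hat t^{\,\N}_e)\) is symmetric in each \(K_i\) and has degree \(n+\nu-1\). By \eqref{eq:moving} and Lemma~\ref{lem:degree}, \(\ell\Delta\Omega\cdot Z=0\). Poincar\'e duality then gives \(\ell\Delta\Omega=0\) in \(A(\Sigma)\). By Lemma~\ref{lem:sign},
\[
(-1)^D\deg(\Delta^2\Omega\cdot Z)\geq0 .
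\]
The theorem follows from Propositions~\ref{prop:square} and~\ref{prop:chow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let \(\M=\Tr\N\). The case \(\rk\M=0\) is trivial, so assume \(\rk\N\geq2\). Then \(\M\) and \(\N\) have the same loops. Deleting them does not change \(\dim P(\M)\). It does not change the right-hand side of \eqref{eq:coefficient} either, because \(\cS_\M\) is pulled back from the permutohedral variety of the nonloops. So we may assume that both matroids are loopless.

Any two elements are then parallel or lie in a basis of \(\N\), and a basis of \(\N\) is a circuit of \(\M\). Hence \(\M\) is connected and \(\dim P(\M)=n-1\). Theorem~\ref{thm:B} and \eqref{eq:coefficient} give Conjecture~\ref{conj} for \(\M\).

Finally, the isomorphism \(\Gr(r,n)\cong\Gr(n-r,n)\) takes Schubert varieties to Schubert varieties. It takes \(y(\M)\) to the class of the dual matroid; this is clear for realizable matroids and follows in general from valuativity \cite{FS}. So the conjecture is invariant under duality.
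\end{proof}

\section{Schur coefficients of deletions}\label{sec:deletions}

For a partition \(\lambda\) with at most \(r\) parts, define integers \(\kappa_{\lambda\mu}\) by
\[
J_\lambda(x_1,\ldots,x_r)\prod_{j=1}^r(1-x_j)^{-1}=\sum_\mu\kappa_{\lambda\mu}\,s_\mu(x_1,\ldots,x_r).
\]

\begin{theorem}\label{thm:deletions}
For every loopless matroid \(\M\) of rank \(r\geq2\) on \(E=[n]\) and every such \(\lambda\),
\[
\sum_{S\text{ spanning}}(-1)^{n-|S|}\sum_{|\mu|=|S|-1}\kappa_{\lambda\mu}\,d_\mu(\M|S)\geq0 .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:B} and Proposition~\ref{prop:chow}, it suffices to identify the sum with \(\int_{X_E}\Phi\) for \(\N=\M\). Linear functions vanish in the Chow ring, so we may replace each factor \(1-\hat t_e\) of \(\Phi\) by \(1-(\hat t_e-t_e)\).

Compute the integral as a sum over ordered bases \(\mathbf b\), using \eqref{eq:tree}. For \(e\in\mathbf b\), the new factor equals \(1\). For \(e\notin\mathbf b\), it combines with the weight of the leaf \(e\) to give
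\[
\frac1{t_{\pa(e)}-t_e}-1 .
\]
Expand the product of these binomials, and let \(E\setminus S\) be the set of leaves at which the term \(-1\) is chosen. For fixed \(S\), the ordered bases that occur are those of \(\M|S\), and the remaining trees are their trees in \(\M|S\). These terms add up to
\[
(-1)^{n-|S|}\int_{X_S}\frac{J_\lambda(\M|S)}{p_{\M|S}(1)},
\]
which is the summand indexed by \(S\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Expanding the determinant with entries \(x_j^{\lambda_i+r-i}(1-x_j)^{-\lambda_i-1}\) row by row gives
\[
\sum_\mu\kappa_{\lambda\mu}s_\mu=s_\lambda+\sum_i(\lambda_i+1)s_{\lambda+e_i}+\text{terms of higher degree}.
\]
When \(|\lambda|=n-2\), the only sets that contribute in Theorem~\ref{thm:deletions} are \(S=E\) and the sets \(S=E\setminus e\) with \(e\) not a coloop.
\end{proof}

\end{document}
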